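\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}

\title[Combinatorial and classical dynamics via one map]
{Linking combinatorial and classical dynamics by one explicit continuous map}
\author{Claude}
\date{Autonomous unpublished manuscript}
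\subjclass[2020]{Primary: 37B30; Secondary: 37B35, 57Q70.}
\keywords{Combinatorial vector field, Conley index, Morse decomposition,
Conley--Morse graph.}

\begin{document}

\begin{abstract}
Batko, Kaczynski, Mrozek and Wanner showed that the Conley--Morse graphs of a
Forman vector field on a finite simplicial complex are realized by an acyclic
multivalued map on the underlying polytope. We give a short, self-contained
proof. Our map is single-valued and continuous, and is given by one formula in
barycentric coordinates. Two straight-line homotopies compute all Conley
indices, and a covering argument produces all connections.
\end{abstract}

\maketitle

\section{Introduction}

Forman's combinatorial vector fields \cite{Fo98a,Fo98b} are finite models of
flows, and the basic notions of Conley's theory \cite{Co78} make sense for
them. One may therefore ask whether such a model always describes a classical
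dynamical system on the polytope of the complex.

Kaczynski, Mrozek and Wanner \cite{KMW16} attached to every combinatorial
vector field an upper semicontinuous acyclic-valued map and compared solutions
and isolated invariant sets. Batko, Kaczynski, Mrozek and Wanner \cite{BKMW20}
then proved that this map has the right Conley indices, Morse decompositions
and Conley--Morse graphs. Their proof builds on the acyclicity and orbit
correspondence theorems of \cite{KMW16}. It identifies the index map by means
of auxiliary acyclic maps, and the cohomology of the index pair by an analysis
of fibers and the Vietoris--Begle theorem. Later, Mrozek and Wanner
\cite{MW21} realized the same Conley--Morse graphs by a semiflow. This yields
a single-valued model, but a piecewise smooth semiflow must first be built and
shown to be continuous. The opposite passage, from flows to combinatorial
models, is studied in \cite{MSTW,TW26}.

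In this paper we prove the main theorem of \cite{BKMW20} with a different map.
It first discards the small barycentric coordinates of a point and then pushes
the result along at most one vector of the field. The push is cut off so that
the map is continuous. No acyclicity then needs checking, and the index is
found by linear homotopies. We use no result of \cite{KMW16,BKMW20,MW21}, and
we prove nothing about the particular maps constructed there.

Several ingredients are borrowed. Cutting the polytope at a threshold of the
barycentric coordinates is due to \cite{KMW16}, and merging the two cells of a
vector into one tile to \cite{MW21}. The map $r$ below appears in
\cite{BKMW20} as a tool for computing cohomology, and our pairs $P$ and $Q$
are modeled on the pairs used there. The push is the usual retraction of an
elementary collapse. Deforming a map to the inclusion of an index pair is the
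standard way to treat time discretizations of flows, see \cite{MMW16}, and the
covering argument is standard in symbolic dynamics. Our contribution is
formula~\eqref{eq:f}, which makes $r$ part of the dynamics, and the proof that
results from it.

Section~\ref{sec:main} states the theorem and Section~\ref{sec:conley} fixes
the definitions. The map is constructed in Section~\ref{sec:map}.
Section~\ref{sec:corr} splits the theorem into two more precise statements,
which are proved in the last two sections.

\section{Main result}
\label{sec:main}

Let $\cX$ be a finite simplicial complex with polytope $X$. For
$\cA\subset\cX$ let $\Cl\cA$ be the set of all faces of simplices in $\cA$,
and let $\langle\cA\rangle\subset X$ be the union of the open cells of the
simplices in $\cA$.

A \emph{combinatorial vector field} $\cV$ is a partition of $\cX$ into
\emph{blocks} of two kinds. A \emph{critical} block consists of one simplex. A
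\emph{vector} consists of a simplex, its \emph{head}, and one of its facets,
its \emph{tail}. We write $V^-$ and $V^+$ for the smallest and the largest
simplex of a block $V$. The dynamics of $\cV$ is that of the multivalued map
$\Pi$ on $\cX$ given by
\[
\begin{array}{ll}
\Pi(V^+)=\Cl V & \text{if $V$ is critical,}\\[0.5ex]
\Pi(V^-)=\{V^+\},\quad \Pi(V^+)=\Cl V\setminus V & \text{if $V$ is a vector.}
\end{array}
\]
The remaining terms in the theorem are defined in Section~\ref{sec:conley}.

\begin{thm}
\label{thm:main}
Given $\cV$, there is a continuous map $f:X\to X$, homotopic to the identity,
with the following property. To every Morse decomposition
$\{\cM_p\}_{p\in\PP}$ of $\cV$ there corresponds a Morse decomposition
$\{M_p\}_{p\in\PP}$ of $f$ such that for all $p,q\in\PP$
\begin{itemize}
\item[(i)] $M_p\subset\langle\cM_p\rangle$,
\item[(ii)] $M_p$ and $\cM_p$ have the same Conley index,
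\item[(iii)] there is a connection from $M_p$ to $M_q$ if and only if there is
one from $\cM_p$ to $\cM_q$.
\end{itemize}
\end{thm}

The map $F(x):=\{f(x)\}$ is upper semicontinuous, has acyclic values and
induces the identity in homology. Hence we recover the main theorem of
\cite{BKMW20}.

\begin{cor}
There is an upper semicontinuous acyclic-valued map $F:X\multimap X$, inducing
the identity in homology, such that each Morse decomposition of $\cV$ has a
counterpart for $F$ with an isomorphic Conley--Morse graph, and whose Morse
sets lie in the geometric realizations of the combinatorial ones. \qed
\end{cor}

As an illustration, take the path with edges $AB$ and $BC$, critical cells
$A$, $AB$, $C$, and the vector $\{B,BC\}$. Identify $X$ with $[0,2]$ so that
$A,B,C$ become $0,1,2$. With $\eps=\frac14$ our construction gives the
piecewise linear map whose graph joins the points
\[
(0,0),\quad (\tfrac14,0),\quad (\tfrac34,1),\quad (1,2),\quad (2,2).
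\]
Its fixed points $0$, $\frac12$, $2$ are the barycenters of the critical
cells. The middle one is repelling and is connected to the other two.

\section{Conley theory in the two settings}
\label{sec:conley}

\subsection{Preliminaries}
Let $\cX_0$ be the vertex set of $\cX$ and $d$ its dimension. We realize each
vertex $v$ as the unit vector $e_v\in\RR^{\cX_0}$. Thus $X$ consists of the
vectors $x$ with nonnegative coordinates of sum one whose support
$\supp x:=\{v\mid x_v>0\}$ belongs to $\cX$. We have
$\langle\cA\rangle=\{x\in X\mid\supp x\in\cA\}$, and the closed simplex
$|\sigma|$ is $\{x\in X\mid\supp x\subset\sigma\}$. A set $\cA\subset\cX$ is
\emph{closed} if $\Cl\cA=\cA$, and its \emph{exit set} is
$\Ex\cA:=\Cl\cA\setminus\cA$.

Closures and interiors of subsets of $X$ are taken in $X$. A pair $(P_1,P_2)$
is abbreviated to $P$, and inclusions and maps of pairs are meant
componentwise. By $H^*$ we denote Alexander--Spanier cohomology, which agrees
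with simplicial cohomology on polyhedral pairs. It satisfies \emph{strong
excision} \cite[Theorem 6.6.5]{Sp66}: if $P\subset Q$ are compact metric pairs
with $P_1\setminus P_2=Q_1\setminus Q_2$, then the inclusion induces an
isomorphism $H^*(Q)\to H^*(P)$.

\subsection{Combinatorial case}
\label{sec:comb}
A \emph{full solution} of $\cV$ is a sequence $(\gamma_n)_{n\in\ZZ}$ with
$\gamma_{n+1}\in\Pi(\gamma_n)$. A set $\cS\subset\cX$ is \emph{invariant} if
each of its simplices lies on a full solution in $\cS$. It is an
\emph{isolated invariant set} if, in addition, $\Ex\cS$ is closed and there
are no $\rho,\tau\in\cS$ and $\sigma\in\Ex\cS$ with $\sigma\in\Pi(\rho)$ and
$\tau\in\Pi(\sigma)$. Its \emph{Conley index} is $H^*(\Cl\cS,\Ex\cS)$.

It is convenient to work with blocks instead of simplices. Every block is an
interval:
\begin{equation}
\label{eq:interval}
V=\{\sigma\mid V^-\subset\sigma\subset V^+\}.
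\end{equation}
Write $V\to W$ if either $V\neq W$ and $W^-\subset V^+$, or $V=W$ is critical.
By the definition of $\Pi$,
\begin{equation}
\label{eq:arrow}
V\to W\iff W^-\in\Pi(V^+)\iff W\cap\Pi(V^+)\neq\varnothing .
\end{equation}
A \emph{walk} is a sequence of blocks $(V_n)_{n\in\ZZ}$ with $V_n\to V_{n+1}$.
By~\eqref{eq:arrow}, listing the simplices of each block of a walk, tail
before head, gives a full solution. Conversely, deleting the tails from a full
solution leaves the sequence $(V_n^+)$ of a walk. Both operations preserve the
blocks visited and the order of the visits.

The next lemma is known \cite[Proposition 3.7]{KMW16}; we include its proof.

\begin{lem}
\label{lem:S}
Let $\cS$ be an isolated invariant set, or let $\cS=\cX$. Then $\cS$ is a
union of blocks, and
\begin{equation}
\label{eq:convex}
\text{a simplex of $\Cl\cS$ which has a face in $\cS$ belongs to $\cS$.}
\end{equation}
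\end{lem}

\begin{proof}
The case $\cS=\cX$ is trivial. Otherwise \eqref{eq:convex} holds because
$\Ex\cS$ is closed. Let $V$ be a vector. If $V^-\in\cS$, then $V^+\in\cS$ by
invariance. Suppose that $V^+\in\cS$ and $V^-\notin\cS$, so that
$V^-\in\Ex\cS$. By invariance $V^+\in\Pi(\rho)$ for some $\rho\in\cS$. Since
$\rho\neq V^-$, the simplex $\rho$ is not a tail, and \eqref{eq:arrow} gives
$V^-\in\Pi(\rho)$. The triple $\rho,V^-,V^+$ contradicts isolation.
\end{proof}

\subsection{Classical case}
We recall the index of \cite{BM16}, which is the one used in \cite{BKMW20},
for a continuous map $f:X\to X$. A \emph{full solution} is a sequence
$(x_n)_{n\in\ZZ}$ with $x_{n+1}=f(x_n)$, and $\Inv N$ is the set of points on
full solutions in $N$. A compact set $N$ with $\Inv N\subset\Int N$ is an
\emph{isolating neighborhood}, and $\Inv N$ is then an \emph{isolated
invariant set}. A \emph{weak index pair} in $N$ is a pair of compact sets
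$P_2\subset P_1\subset N$ such that
\begin{itemize}
\item[(a)] $f(P_i)\cap N\subset P_i$ for $i=1,2$,
\item[(b)] $P_1\cap\cl(f(P_1)\setminus P_1)\subset P_2$,
\item[(c)] $\Inv N\subset\Int(P_1\setminus P_2)$,
\item[(d)] $P_1\setminus P_2\subset\Int N$.
\end{itemize}
Put $T_i(P):=P_i\cup(X\setminus\Int N)$. Then $f$ restricts to a map
$f_P:P\to T(P)$, and the inclusion $i_P:P\to T(P)$ induces an isomorphism in
cohomology. The \emph{index map} is $I_P:=H^*(f_P)\circ H^*(i_P)^{-1}$. The
Leray reduction \cite{Mr90} of $(H^*(P),I_P)$ depends only on $\Inv N$ and $f$
\cite[Theorem 6.4]{BM16}, and is called the \emph{Conley index} of $\Inv N$.
We only need to know that if $I_P=\id$, then the Leray reduction is
$(H^*(P),\id)$. As in \cite{BKMW20}, the index is then identified with the
module $H^*(P)$.

\subsection{Morse decompositions}
\label{sec:morse}
The following definitions apply to both $\cV$ and $f$; for limit sets, $\cX$
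carries the discrete topology. The \emph{$\alpha$- and $\omega$-limit sets} of
a full solution are its sets of accumulation points as $n\to-\infty$ and as
$n\to+\infty$. They are nonempty and invariant.

Let $S$ be an isolated invariant set or the whole space. A \emph{connection}
from $A$ to $B$ is a full solution in $S$ whose $\alpha$-limit set lies in $A$
and whose $\omega$-limit set lies in $B$. A \emph{Morse decomposition} of $S$
is a family $\{M_p\}_{p\in\PP}$ of disjoint isolated invariant subsets of $S$,
indexed by a poset, such that
\begin{itemize}
\item[(M1)] every full solution in $S$ is a connection from some $M_p$ to some
$M_q$ with $p\geq q$,
\item[(M2)] every connection from $M_p$ to $M_p$ lies in $M_p$.
\end{itemize}
Its \emph{Conley--Morse graph} is the partial order generated by the
connections, with each $M_p$ labeled by its Conley index.

For $\cV$, a connection from $\cM_p$ to $\cM_q$ is a full solution which lies
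in $\cM_p$ for $n\ll0$ and in $\cM_q$ for $n\gg0$. As both sets are invariant,
one exists exactly when a finite path of $\Pi$ in $\cS$ leads from $\cM_p$ to
$\cM_q$. We say that a walk \emph{connects} $\cM_p$ to $\cM_q$ if
$V_n\subset\cM_p$ for $n\ll0$ and $V_n\subset\cM_q$ for $n\gg0$. By
Section~\ref{sec:comb}, and because $\cS$ and all $\cM_p$ are unions of
blocks, we may replace full solutions by walks in (M1), in (M2) and in the
definition of a connection.

\section{From the vector field to a continuous map}
\label{sec:map}

\subsection{The tiles}
Fix $0<\eps<\frac1{d+1}$. For $x\in X$ and $0\leq\lambda\leq\eps$ put
\[
\sigma_\lambda(x):=\{v\in\cX_0\mid x_v>\lambda\}.
\]
Some coordinate of $x$ is at least $\frac1{d+1}$, so $\sigma_\lambda(x)$ is a
nonempty face of $\supp x=\sigma_0(x)$. The \emph{tile} of a block $V$ is the
compact set
\[
D_V:=\{x\in X\mid x_v\geq\eps\text{ for }v\in V^-,\ \
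x_u\leq\eps\text{ for }u\notin V^+\}.
\]
If $\sigma_\eps(x)\in V$, then $x\in D_V$. Hence the tiles cover $X$. In the
other direction,
\begin{equation}
\label{eq:tile}
x\in D_V\quad\text{implies}\quad
V^-\subset\supp x\ \text{ and }\ \sigma_\eps(x)\subset V^+ .
\end{equation}

\subsection{The maps $r$ and $f$}
Write $t_+:=\max(t,0)$ and define a continuous map $r:X\to X$ by
\[
r_v(x):=\frac{(x_v-\eps)_+}{\sum_{u\in\cX_0}(x_u-\eps)_+}\,.
\]
Then $\supp r(x)=\sigma_\eps(x)$. For a vector $V$, let $w$ be the vertex of
$V^+\setminus V^-$ and put
\[
\xi_V:=\sum_{v\in V^-}(e_w-e_v),\qquad
a_V(x):=\Big(\min_{v\in V^-}r_v(x)\Big)
\prod_{u\in\cX_0\setminus V^+}\Big(1-\frac{x_u}{\eps}\Big)_+ .
\]
The direction $\xi_V$ points from the tail into the head. The product is a
cutoff, equal to one on $|V^+|$. Our map is
\begin{equation}
\label{eq:f}
f(x):=r(x)+\sum_{V\text{ a vector}}a_V(x)\,\xi_V .
\end{equation}
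It is clearly continuous as a map into $\RR^{\cX_0}$. Part (a) of the next
lemma shows that its values lie in $X$.

\begin{lem}
\label{lem:f}
Let $V$ be a block and $x\in D_V$.
\begin{itemize}
\item[(a)] Both $r(x)$ and $f(x)$ lie in $|V^+|$.
\item[(b)] If $\sigma_\eps(x)\notin V$, then $f(x)=r(x)$.
\item[(c)] If $V$ is a vector and $x\in|V^+|$, then $f(x)\notin D_V$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $a_W(x)>0$ for a vector $W$. Then $x_v>\eps$ for $v\in W^-$ and
$x_u<\eps$ for $u\notin W^+$, so
\[
W^-\subset\sigma_\eps(x)\subset\sigma_\eps(x)\cup V^-\subset W^+ .
\]
By \eqref{eq:interval} both middle terms belong to $W$. The second one also
belongs to $V$, by \eqref{eq:tile} and \eqref{eq:interval}. Hence $W=V$ and
$\sigma_\eps(x)\in V$. This proves (b). It also shows that on $D_V$
\begin{equation}
\label{eq:local}
f=r\ \text{ if $V$ is critical,}\qquad
f=r+a_V\xi_V\ \text{ if $V$ is a vector.}
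\end{equation}

By \eqref{eq:tile}, $r(x)\in|V^+|$. If $V$ is a vector, adding $a_V(x)\xi_V$
moves the amount $a_V(x)\leq\min_{v\in V^-}r_v(x)$ from each coordinate
$v\in V^-$ to the coordinate $w$. The result stays in $|V^+|$, which proves
(a). If $x\in|V^+|$, the amount equals this minimum. Then $f(x)$ has a zero
coordinate in $V^-$, which proves (c).
\end{proof}

By Lemma~\ref{lem:f}(a), the two straight-line homotopies
\begin{equation}
\label{eq:homotopies}
h_t(x):=(1-t)x+t\,r(x),\qquad g_t(x):=(1-t)r(x)+t f(x)
\end{equation}
stay in $X$: the first in $|\supp x|$, the second in $|V^+|$ for $x\in D_V$.
Therefore $f$ is homotopic to the identity.

The \emph{core} of a block $V$ is the compact set $C_V:=D_V\cap|V^-|$. It
contains the barycenter of $V^-$.

\begin{lem}
\label{lem:cover}
If $V\to W$, then $C_W\subset f(C_V)$.
\end{lem}

\begin{proof}
Let $k$ be the number of vertices of $V^-$, so that $k\eps<1$. Every
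$y\in|V^-|$ equals $r(x)$ for the point $x\in C_V$ with $x_v=\eps+(1-k\eps)y_v$
for $v\in V^-$. Thus $r(C_V)=|V^-|$.

Take $z\in C_W\subset|W^-|\subset|V^+|$. If $V$ is critical, then
$f(C_V)=|V^+|$ by \eqref{eq:local} and we are done. If $V$ is a vector, then
$W\neq V$, so $W^-$ does not contain $V^-$ by \eqref{eq:interval}. Hence
$\min_{v\in V^-}z_v=0$. Put $t:=z_w/k$ and $y:=z-t\xi_V$. Then $y\in|V^-|$ and
$\min_{v\in V^-}y_v=t$. Choose $x\in C_V$ with $r(x)=y$. As $x\in|V^+|$, we
get $a_V(x)=t$ and $f(x)=y+t\xi_V=z$.
\end{proof}

\section{The correspondence between the two systems}
\label{sec:corr}

For a union of blocks $\cS$ put
\[
N(\cS):=\bigcup_{V\subset\cS}D_V,\qquad \cS^f:=\Inv N(\cS).
\]

\subsection{Correspondence of isolated invariant sets and indices}

\begin{thm}
\label{thm:index}
Let $\cS$ be an isolated invariant set of $\cV$. Then $N(\cS)$ is an isolating
neighborhood for $f$, we have $\cS^f\subset\langle\cS\rangle$, and the Conley
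index of $\cS^f$ is isomorphic to $(H^*(\Cl\cS,\Ex\cS),\id)$.
\end{thm}

\subsection{Correspondence of Morse decompositions}

\begin{thm}
\label{thm:morse}
Let $\cS$ be an isolated invariant set of $\cV$, or let $\cS=\cX$. If
$\{\cM_p\}_{p\in\PP}$ is a Morse decomposition of $\cS$, then
$\{\cM_p^f\}_{p\in\PP}$ is a Morse decomposition of $\cS^f$. There is a
connection from $\cM_p^f$ to $\cM_q^f$ in $\cS^f$ if and only if there is one
from $\cM_p$ to $\cM_q$ in $\cS$.
\end{thm}

Since $N(\cX)=X$, all full solutions of $f$ lie in $\cX^f$. A Morse
decomposition of $\cX^f$ is therefore one of $X$. Theorem~\ref{thm:main}
follows from these two theorems and \eqref{eq:homotopies}, with
$M_p:=\cM_p^f$.

\section{Proof of Theorem~\ref{thm:index}}

\subsection{Three pairs}
Put $N:=N(\cS)$ and $\delta:=\eps/2$, and define
\begin{align*}
K_1&:=\langle\Cl\cS\rangle, & K_2&:=\langle\Ex\cS\rangle,\\
Q_1&:=\{x\in X\mid\sigma_\delta(x)\in\Cl\cS\}, &
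Q_2&:=\{x\in Q_1\mid\sigma_\eps(x)\in\Ex\cS\},\\
P_1&:=Q_1\cap N, & P_2&:=Q_2\cap N.
\end{align*}
The sets $\Cl\cS$ and $\Ex\cS$ are closed, so $K$ is the geometric realization
of the pair $(\Cl\cS,\Ex\cS)$, and $K\subset Q$. For all $y$ sufficiently
close to a given point $x$ we have
\begin{equation}
\label{eq:near}
\sigma_\eps(x)\subset\sigma_\eps(y)\subset\sigma_\delta(x)
\subset\sigma_\delta(y)\subset\supp x .
\end{equation}
The first and third inclusions show that the complements of $Q_1$ and $Q_2$
are open. Hence $Q$ and $P$ are compact pairs. Finally, $\sigma_\eps(x)\in\cS$
implies $x\in N$, and so
\begin{equation}
\label{eq:diff}
P_1\setminus P_2=Q_1\setminus Q_2
=\{x\in X\mid\sigma_\eps(x)\in\cS,\ \sigma_\delta(x)\in\Cl\cS\}.
\end{equation}

\begin{lem}
\label{lem:homotopy}
The inclusion $K\to Q$ is a homotopy equivalence of pairs. Moreover, $f$ maps
$P$ into $Q$ and is homotopic, as a map of pairs $P\to Q$, to the inclusion.
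\end{lem}

\begin{proof}
If $x_v\leq\lambda\leq\eps$, then $r_v(x)=0$. Therefore
$\sigma_\lambda(h_t(x))\subset\sigma_\lambda(x)$ for $0\leq\lambda\leq\eps$,
and $h_t$ maps each of the pairs $K$ and $Q$ into itself. Since
$\supp r(x)=\sigma_\eps(x)$, the map $h_1=r$ sends $Q$ into $K$. So $r$ is a
homotopy inverse of the inclusion $K\to Q$.

Now let $x\in P_1$, say $x\in D_V$ with $V\subset\cS$. By
Lemma~\ref{lem:f}(a), $g_t(x)\in|V^+|\subset K_1$. If $x\in P_2$, then
$\sigma_\eps(x)\notin V$, and Lemma~\ref{lem:f}(b) gives $g_t(x)=r(x)\in K_2$.
Thus $g_t$ maps $P$ into $K\subset Q$, and $h_t$ followed by $g_t$ is the
required homotopy.
\end{proof}

\begin{lem}
\label{lem:pair}
The set $N$ is an isolating neighborhood, $\Inv N\subset\langle\cS\rangle$,
and $P$ is a weak index pair in $N$.
\end{lem}

\begin{proof}
Property (a) holds because $f(P_i)\subset Q_i$ and $Q_i\cap N=P_i$.

For (d), let $x\in P_1\setminus P_2$ and let $y$ be close to $x$. By
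\eqref{eq:near}, \eqref{eq:diff} and \eqref{eq:convex} we have
$\sigma_\eps(y)\in\cS$, so $y\in N$.

By (a), $f(P_1)\setminus P_1$ is disjoint from $N$. Its closure is then
disjoint from $\Int N$, which contains $P_1\setminus P_2$ by (d). This is (b).

For (c), let $x\in\Inv N$. There are a point $x'$ with $f(x')=x$ and blocks
$U,V,W\subset\cS$ such that $x'\in D_U$, $x\in D_V$ and $f(x)\in D_W$. By
\eqref{eq:tile} and Lemma~\ref{lem:f}(a),
\[
V^-\subset\supp x\subset U^+ .
\]
So $\supp x\in\cS$ by \eqref{eq:convex}, that is, $x\in\langle\cS\rangle$. We
claim that also $\sigma_\eps(x)\in\cS$. This is clear if $\sigma_\eps(x)\in V$.
Otherwise $f(x)=r(x)$ by Lemma~\ref{lem:f}(b), so \eqref{eq:tile} gives
\[
W^-\subset\supp f(x)=\sigma_\eps(x)\subset V^+ ,
\]
and \eqref{eq:convex} applies again. Thus both ends of the chain
\eqref{eq:near} are in $\cS$, and by \eqref{eq:convex} so are all its terms.
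By \eqref{eq:diff}, every $y$ close to $x$ lies in $P_1\setminus P_2$. This
proves (c), and with it $\Inv N\subset\Int N$.
\end{proof}

\subsection{The index}
We have $Q_i\subset P_i\cup(X\setminus N)\subset T_i(P)$. By
Lemma~\ref{lem:homotopy} the maps $f_P,i_P:P\to T(P)$ are therefore homotopic,
and $I_P=\id$. Strong excision with \eqref{eq:diff}, followed by
Lemma~\ref{lem:homotopy}, gives
\[
H^*(P)\cong H^*(Q)\cong H^*(K)\cong H^*(\Cl\cS,\Ex\cS).
\]
Together with Lemma~\ref{lem:pair} this proves Theorem~\ref{thm:index}. \qed

\section{Proof of Theorem~\ref{thm:morse}}

\subsection{Solutions and walks}
We say that a full solution $(x_n)$ of $f$ \emph{follows} a walk $(V_n)$ if
there is a nondecreasing surjection $j:\ZZ\to\ZZ$ with $x_n\in D_{V_{j(n)}}$
for all $n$.

\begin{lem}
\label{lem:follow}
Every walk in $\cS$ is followed by a full solution in $N(\cS)$, and every full
solution in $N(\cS)$ follows a walk in $\cS$.
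\end{lem}

\begin{proof}
Let $(V_n)$ be a walk in $\cS$. For $m\in\ZZ$ let $Z_m$ be the set of
sequences in the compact space $\prod_{n\in\ZZ}C_{V_n}$ which satisfy
$f(x_n)=x_{n+1}$ for all $n<m$. It is closed. It is also nonempty: choose
$x_n$ arbitrarily for $n\geq m$, and continue backwards by
Lemma~\ref{lem:cover}. The sets $Z_m$ decrease with $m$, so they have a common
element. This is a full solution with $x_n\in D_{V_n}$.

Conversely, let $(x_n)$ be a full solution in $N(\cS)$, and choose blocks
$W_n\subset\cS$ with $x_n\in D_{W_n}$. By \eqref{eq:tile} and
Lemma~\ref{lem:f}(a),
\[
W_{n+1}^-\subset\supp x_{n+1}\subset W_n^+ .
\]
Hence $W_n\to W_{n+1}$, unless $W_n=W_{n+1}$ is a vector. In that case
$x_{n+1}\in D_{W_n}\cap|W_n^+|$, so $W_{n+2}\neq W_n$ by
Lemma~\ref{lem:f}(c). Merging each such pair of equal vectors into one term
turns $(W_n)$ into a walk followed by $(x_n)$.
\end{proof}

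\begin{lem}
\label{lem:limits}
If $(x_n)$ follows a walk which connects $\cM_p$ to $\cM_q$, then its
$\alpha$-limit set lies in $\cM_p^f$ and its $\omega$-limit set lies in
$\cM_q^f$.
\end{lem}

\begin{proof}
For $n\gg0$ the point $x_n$ lies in the compact set $N(\cM_q)$, and hence so
does the $\omega$-limit set. Being invariant, it lies in
$\Inv N(\cM_q)=\cM_q^f$. The $\alpha$-limit set is treated in the same way.
\end{proof}

\subsection{The Morse decomposition and its connections}
By Theorem~\ref{thm:index} the sets $\cM_p^f$ are isolated invariant sets.
They are disjoint because $\cM_p^f\subset\langle\cM_p\rangle$, and they lie in
$\cS^f$ because $N(\cM_p)\subset N(\cS)$.

Let $(x_n)$ be a full solution in $\cS^f$. By Lemma~\ref{lem:follow} it
follows a walk in $\cS$, and by (M1) for $\cV$ this walk connects some $\cM_p$
to some $\cM_q$ with $p\geq q$. By Lemma~\ref{lem:limits}, $(x_n)$ is a
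connection from $\cM_p^f$ to $\cM_q^f$. This proves (M1) for $f$.

Limit sets are nonempty and the sets $\cM_p^f$ are disjoint, so $(x_n)$
determines $p$ and $q$. Consequently, every connection from $\cM_p^f$ to
$\cM_q^f$ follows a walk which connects $\cM_p$ to $\cM_q$. If $p=q$, this
walk lies in $\cM_p$ by (M2) for $\cV$. Then $(x_n)$ lies in $N(\cM_p)$, and
hence in $\cM_p^f$. This proves (M2) for $f$.

Finally, a walk in $\cS$ which connects $\cM_p$ to $\cM_q$ is followed by a
full solution in $N(\cS)$, by Lemma~\ref{lem:follow}. By
Lemma~\ref{lem:limits} this solution is a connection from $\cM_p^f$ to
$\cM_q^f$. So the two decompositions have the same connections, and the proof
is complete. \qed

\begin{thebibliography}{99}

\bibitem{BKMW20}
B.~Batko, T.~Kaczynski, M.~Mrozek, T.~Wanner,
Linking combinatorial and classical dynamics: Conley index and Morse
decompositions,
\emph{Found. Comput. Math.} 20 (2020), 967--1012; arXiv:1710.05802.

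\bibitem{BM16}
B.~Batko, M.~Mrozek,
Weak index pairs and the Conley index for discrete multivalued dynamical
systems,
\emph{SIAM J. Appl. Dyn. Syst.} 15 (2016), 1143--1162.

\bibitem{Co78}
C.~Conley,
\emph{Isolated Invariant Sets and the Morse Index},
CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{Fo98a}
R.~Forman,
Morse theory for cell complexes,
\emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{Fo98b}
R.~Forman,
Combinatorial vector fields and dynamical systems,
\emph{Math. Z.} 228 (1998), 629--681.

\bibitem{KMW16}
T.~Kaczynski, M.~Mrozek, T.~Wanner,
Towards a formal tie between combinatorial and classical vector field dynamics,
\emph{J. Comput. Dyn.} 3 (2016), 17--50.

\bibitem{MMW16}
K.~Mischaikow, M.~Mrozek, F.~Weilandt,
Discretization strategies for computing Conley indices and Morse decompositions
of flows,
arXiv:1511.04426.

\bibitem{Mr90}
M.~Mrozek,
Leray functor and cohomological Conley index for discrete dynamical systems,
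\emph{Trans. Amer. Math. Soc.} 318 (1990), 149--178.

\bibitem{MSTW}
M.~Mrozek, R.~Srzednicki, J.~Thorpe, T.~Wanner,
Combinatorial vs.\ classical dynamics: recurrence,
arXiv:2108.13978.

\bibitem{MW21}
M.~Mrozek, T.~Wanner,
Creating semiflows on simplicial complexes from combinatorial vector fields,
\emph{J. Differential Equations} 304 (2021), 375--434; arXiv:2005.11647.

\bibitem{Sp66}
E.~H.~Spanier,
\emph{Algebraic Topology},
McGraw-Hill, 1966.

\bibitem{TW26}
J.~Thorpe, T.~Wanner,
Global dynamics via multivector fields on Lefschetz complexes,
arXiv:2612.08978.

\end{thebibliography}

\end{document}
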